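\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rema}[theo]{Remark}

\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Sm}{\mathcal{S}}
\newcommand{\Eb}{\overline{\mathcal{E}}}
\newcommand{\Sb}{\overline{\mathcal{S}}}
\newcommand{\cov}{^{\mathrm{cov}}}
\newcommand{\Ps}{\mathcal{P}_s}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\three}{\mathbf{3}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\Acc}{\mathrm{Acc}}
\newcommand{\node}{\mathrm{sup}}
\newcommand{\ax}[1]{\textup{\textbf{(#1)}}}
\newcommand{\PiS}{\ax{$\Pi$S}}
\newcommand{\PiE}{\ax{$\Pi$E}}
\newcommand{\IZF}{\textup{\textbf{IZF}}}
\newcommand{\CZF}{\textup{\textbf{CZF}}}
\newcommand{\RST}{\textup{\textbf{RST}}}
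\newcommand{\ZF}{\textup{\textbf{ZF}}}
\newcommand{\ZFC}{\textup{\textbf{ZFC}}}
\newcommand{\DCom}{\textup{\textbf{DCom}}}
\newcommand{\T}{\mathbf{T}}
\newcommand{\tv}[1]{[\![#1]\!]}

\title{Exact Completion in Predicative Algebraic Set Theory:\\ Exponentiation, W-types and Classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

This paper is about the exact completion of a category with small maps, a construction due to van den Berg and Moerdijk \cite{BM08}. Its purpose is to settle which axioms for small maps survive the completion, and to show that the completion is really needed for the set theories \IZF{} and \CZF.

Algebraic Set Theory \cite{JM95} obtains models of set theory from pairs $(\E,\Sm)$, where the objects of $\E$ play the role of classes and the maps in $\Sm$ that of families of sets. Building the model requires quotients of bounded equivalence relations, which the pairs arising from syntax or realisability do not provide. The main theorem of \cite{BM08} adds these quotients freely, producing the exact completion $(\Eb,\Sb)$. It is shown there that $\Sb$ inherits from $\Sm$ representability and the axioms \ax{M}, \ax{PE}, \ax{PS} and \ax{F}. For representable classes with \PiE{}, it also inherits \PiE, \ax{WE}, \ax{NE} and \ax{NS}. (The axioms are recalled in Section 2.) Three statements were left as conjectures:
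\begin{itemize}
\item[(i)] The exponentiation axiom \PiS{} is not always inherited.
\item[(ii)] The axiom \ax{WS}, which makes W-types small, is not always inherited.
\item[(iii)] The categories of definable classes of \IZF{} and \CZF{} are not exact.
\end{itemize}

The closest later work is \cite{BM14}. It shows that \PiS{} and \ax{WS} are inherited in the presence of the Axiom of Multiple Choice \ax{AMC}, and deduces that they are then stable under realisability. Under the same hypothesis, \cite{Berg12} shows that ex/reg completion preserves local cartesian closure and W-types. The axiom \ax{AMC} is not provable even in \ZF{} \cite{Berg12,Karagila14}. As far as we know, (i)--(iii) have remained open, as has the question whether \ax{WS} is inherited without choice for the categories modelling \CZF, that is, when the Fullness axiom \ax{F} holds. We prove the following.
\begin{itemize}
\item[(a)] Conjectures (i) and (ii) are true. One example proves both. It is a representable class of small maps satisfying \ax{M}, and it is constructed in \ZFC{} without large cardinals (Theorem \ref{thm:counter}).
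\item[(b)] Exponentiation is the only obstruction to inheriting \ax{WS}. If $\Sm$ is representable and satisfies \ax{WS}, then $\Sb$ satisfies \ax{WS} if and only if it satisfies \PiS{} (Theorem \ref{thm:W}). Hence \ax{F} together with \ax{WS} is stable under exact completion and realisability, with no choice principle. Here, and in the stability of \ax{WE}, representability can be weakened to the existence of power classes in $\Eb$.
\item[(c)] Without side conditions, none of \PiE, \ax{WE}, \ax{NE} and \ax{NS} is inherited. So of the eleven axioms considered in \cite{BM08}, exactly the five listed first above are stable (Corollary \ref{cor:table}).
\item[(d)] Conjecture (iii) is true, provided \ZF{} is consistent. Over \IZF{} with Powell's Double complement axiom, exactness of the category of classes is equivalent to excluded middle (Theorem \ref{thm:classes}).
\end{itemize}

The proof of (b) differs from those in \cite{BM08,BM14}, which lift trees along covers and therefore have to choose labels. We lift only the \emph{property} of being accessible for a relation. This property descends along covers, and no choices are involved. The W-type is then recovered as the well-founded part of an object of arbitrary trees. That last description is well known (see \cite{BDM07,Berg13}). For (a) we use modest sets, in the manner of \cite{HRR90}, but in one of the subtoposes of the effective topos studied by Lee and van Oosten \cite{LvO13}. In the effective topos itself the analogous small maps satisfy \ax{F} \cite{BM11}, so the passage to a subtopos is essential.

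The paper is organised as follows. Section 2 recalls the axioms and the results we use from \cite{BM08}. Section 3 proves (b), and Section 4 proves (a) and (c). In Section 5 we turn to set theory and prove (d). The stability of \ax{WS} under sheaves, for which \cite{BM14} also uses \ax{AMC}, is not treated here.

\part*{The categorical setting}

All categories in this part are positive Heyting categories: they have finite limits, stable images, finite disjoint stable sums and universal quantification. We use their internal logic freely.

\section{Categories with small maps}

\subsection{Small maps and display maps}

A map $g\colon D\to C$ \emph{covers} $f\colon B\to A$ if the two fit into a commuting square in which $C\to A$ and $D\to C\times_A B$ are covers. Given a class of maps $\Sm$ in $\E$, a subobject is \emph{bounded} if its inclusion lies in $\Sm$. We call $\Sm$ a \emph{class of small maps} if:
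\begin{description}
\item[(A1)] $\Sm$ is stable under pullback.
\item[(A2)] A map lies in $\Sm$ if its pullback along some cover does.
\item[(A3)] $\Sm$ is closed under binary sums.
\item[(A4)] $\Sm$ contains $0\to1$, $1\to1$ and $1+1\to1$.
\item[(A5)] $\Sm$ is closed under composition.
\item[(A6)] If $ge\in\Sm$ and $e$ is a cover, then $g\in\Sm$.
\item[(A7)] (Collection) Given $f\colon X\to A$ in $\Sm$ and a cover $p\colon Y\to X$, some $Z\to B$ in $\Sm$ covers $f$ in such a way that $Z\to X$ factors through $p$.
\item[(A8)] For $f\in\Sm$, the operation $\forall_f$ preserves bounded subobjects.
\item[(A9)] $\Sm$ contains all diagonals.
\end{description}
For a \emph{class of display maps} one drops \ax{A2} and requires \ax{A6} only for monic $g$. The maps covered by display maps form a class of small maps $\Sm\cov$. In both cases, a formula built from bounded predicates with quantifiers along maps in $\Sm$ defines a bounded subobject \cite[Remark 2.9]{BM08}.

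\subsection{Further axioms}

As in \cite[Remark 2.8]{BM08}, the following axioms are required in every slice.
\begin{description}
\item[Representability] There is a $\pi\in\Sm$ such that each map in $\Sm$ is covered by a pullback of $\pi$.
\item[(M)] Every mono lies in $\Sm$.
\item[(PE)] Every $X$ has a power class $\Ps X$, classifying the subobjects $R\subseteq X\times I$ for which $R\to I$ lies in $\Sm$.
\item[(PS)] \ax{PE} holds, and power classes of small objects are small.
\item[($\Pi$E)] Every map in $\Sm$ is exponentiable.
\item[($\Pi$S)] \PiE{} holds, and if $Y\to X$ and $f\colon X\to I$ lie in $\Sm$, so does $\Pi_fY\to I$. Equivalently, $\Pi_f$ preserves maps in $\Sm$.
\item[(WE)] \PiE{} holds, and every $f\colon B\to A$ in $\Sm$ has a W-type. This is an indexed initial algebra for $P_fX=\sum_{a\in A}X^{B_a}$, and we write its elements as $\node_a(t)$.
\item[(WS)] \ax{WE} holds, and the W-type is small when $A$ is.
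\item[(NE), (NS)] A natural numbers object exists, respectively exists and is small.
\item[(F)] Internally, for each map $B\to A$ of small objects there is a small family of small multi-valued sections, such that every small multi-valued section contains one of them.
\end{description}
For small maps, \ax{PE} implies \PiE, and \ax{PE} with \ax{F} implies \PiS{} \cite[Lemma 3.7, Remark 3.10]{BM08}.

\subsection{The exact completion}

A category with small maps is \emph{exact} if all bounded equivalence relations have quotients. For a category with display maps $(\E,\Sm)$, let $\Sb$ consist of the maps in the ex/reg completion $\E_{ex/reg}$ that are covered by maps in $\Sm$. Let $\Eb$ be the full subcategory of objects whose diagonal lies in $\Sb$.

\begin{theo}[{\cite[Sections 5 and 6]{BM08}}]\label{thm:known}
The pair $(\Eb,\Sb)$ is an exact category with small maps, and its construction commutes with slicing. Moreover:
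\begin{enumerate}
\item The embedding $\y\colon\E\to\Eb$ is full and faithful, bijective on subobjects, and preserves the positive Heyting structure. Every object is covered by an object of $\E$. A map of $\E$ lies in $\Sb$ iff it lies in $\Sm\cov$.
\item $\y$ preserves the exponentials that exist in $\E$ and its slices.
\item $\Sb$ inherits representability, \ax{M}, \ax{PE}, \ax{PS} and \ax{F} from $\Sm$. If $\Sm$ is representable and satisfies \PiE, then $\Sb$ satisfies \ax{PE}.
\item If $B\to A$ lies in $\Sm$ and $C\subseteq B$ is $\Sm\cov$-bounded, then $C$ becomes $\Sm$-bounded after pulling back along a suitable cover of $A$.
\end{enumerate}
\end{theo}

\begin{theo}[{\cite[Theorem 6.13]{BM08}}]\label{thm:char}
Let $f$ be a small map in a category with small maps satisfying \ax{PE}. A $P_f$-algebra is the indexed W-type of $f$ iff its structure map is invertible and it has no proper subalgebras.
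\end{theo}

We suppress $\y$ from the notation. If $\Sb$ satisfies \ax{PE}, then a W-type in $\E$ remains one in $\Eb$, by Theorem \ref{thm:char} and items 1 and 2 of Theorem \ref{thm:known}. This applies in particular to the natural numbers object, the W-type of $1\to1+1$.

\part*{Exact completion}

We first show that \ax{WS} passes to the completion whenever \PiS{} does. We then show that \PiS{} need not pass.

\section{Stability of the axioms for inductive types}

The main result of this section is the following.

\begin{theo}\label{thm:W}
Let $(\E,\Sm)$ be a category with display maps satisfying \ax{WE}. Suppose that $\Sb$ satisfies \ax{PE}, as it does when $\Sm$ is representable or satisfies \ax{PE}.
\begin{enumerate}
\item $\Sb$ satisfies \ax{WE}.
\item If $\Sm$ satisfies \ax{WS}, then $\Sb$ satisfies \ax{WS} iff it satisfies \PiS.
\end{enumerate}
\end{theo}

For representable $\Sm$, item 1 is \cite[Theorem 6.18]{BM08}. The proof below does not use that result.

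\subsection{Accessibility}

\begin{defi}
A \emph{graph over $I$} is a map $X\to I$ with a relation ${\prec}\subseteq X\times_IX$. It is \emph{small} if $X\to I$ is small and $\prec$ is bounded. A subobject $P\subseteq X$ is \emph{progressive} if
\[ \forall x\,\bigl((\forall y\prec x\;\, y\in P)\to x\in P\bigr). \]
The least progressive subobject, if there is one, is the \emph{accessible part} $\Acc(X)$.
\end{defi}

Leastness gives induction on each fibre $\Acc(X_i)$ for formulas $\phi(x,z)$ with parameters $z$. Indeed, call $x\in X_i$ good if $\phi(x,z)$ holds for every $z$ such that $\phi(-,z)$ is progressive on $X_i$. The good elements form a progressive subobject of $X$.

\begin{lemm}\label{lem:descent}
Let $(X',\prec')$ and $(X,\prec)$ be graphs and $q\colon X'\to X$ a cover, such that
\[ y\prec qx'\iff\exists y'\prec'x'\;\, qy'=y. \]
If $\Acc(X')$ exists, then so does $\Acc(X)$, and $\Acc(X')=q^{-1}\Acc(X)$.
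\end{lemm}
\begin{proof}
Put $A'=\Acc(X')$ and $A=\forall_qA'$. Suppose all $y\prec x$ lie in $A$, and let $qx'=x$. Each $y'\prec'x'$ has $qy'\prec x$, so lies in $A'$. Hence $x'\in A'$. This shows that $A$ is progressive.

If $P\subseteq X$ is progressive, then so is $q^{-1}P$, because each $y\prec qx'$ is the image of some $y'\prec'x'$. Therefore
\[ q^{-1}A\subseteq A'\subseteq q^{-1}P. \]
As $q$ is a cover, $A\subseteq P$. Taking $P=A$ gives $q^{-1}A=A'$.
\end{proof}

\begin{prop}\label{prop:acc}
Under the hypotheses of Theorem \ref{thm:W}, every small graph in $\Eb$ has an accessible part. If $\Sm$ satisfies \ax{WS}, this part is bounded.
\end{prop}
\begin{proof}
Suppose first that $X\to I$ and the inclusion of $\prec$ lie in $\Sm$. Then so does the projection ${\prec}\to X$ sending $(y,x)$ to $x$. Let $W$ be its W-type in $\E/I$, hence in $\Eb/I$. We argue in $\Eb/I$, cutting down $W$ as one does for indexed W-types \cite{GH04}.

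The elements of $W$ are trees $\node_x(t)$ with $t\colon\{y:y\prec x\}\to W$. Recursion into $X\times\Ps1$ defines the root map $r(\node_x(t))=x$ together with a bounded subobject $C\subseteq W$ satisfying
\[ \node_x(t)\in C\iff\forall y\prec x\,\bigl(r(ty)=y\wedge ty\in C\bigr). \]
By induction on $W$, two trees in $C$ with the same root are equal. Let $A$ be the image of $C$ under $r$. If all $y\prec x$ lie in $A$, let $ty$ be the unique tree in $C$ with root $y$. Then $\node_x(t)\in C$, so $x\in A$. Thus $A$ is progressive. If $P$ is progressive, induction on $w$ shows that $w\in C$ implies $rw\in P$. So $A=\Acc(X)$. Under \ax{WS} the object $W$ is small, so $A$ is bounded.

Now let $X\to I$ be any small graph in $\Eb$. Cover it by a map $X'\to I'$ in $\Sm$, and write $q\colon X'\to X$ for the resulting cover. For $x',y'$ over the same point of $I'$, put $y'\prec'x'$ iff $qy'\prec qx'$. This is an $\Sm\cov$-bounded subobject of $X'\times_{I'}X'$. By Theorem \ref{thm:known}(4) we may assume that it is $\Sm$-bounded, after replacing $I'$ by a cover. So the first case applies to $X'$. Since $X'\to I'\times_IX$ is a cover, $q$ satisfies the hypothesis of Lemma \ref{lem:descent}. Hence $\Acc(X)$ exists, and by \ax{A2} it is bounded if $\Acc(X')$ is.
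\end{proof}

\subsection{Trees}

The next proposition builds W-types from accessible parts. Its first half codes a tree by its set of labelled paths. Its second half uses sequences of finite approximations, as in \cite{Lindstrom89}.

\begin{prop}\label{prop:trees}
Consider a category with small maps satisfying \ax{PE} and \ax{NE}, in which every small graph has an accessible part.
\begin{enumerate}
\item The axiom \ax{WE} holds.
\item If these accessible parts are bounded and \ax{NS} and \PiS{} hold, then \ax{WS} holds.
\end{enumerate}
\end{prop}
\begin{proof}
The hypotheses are stable under slicing, so we work over the terminal object. Let $f\colon B\to A$ be small.

(1) We begin by finding an algebra with monic structure map. On $\Lambda=\NN\times\Ps(\NN\times B)$, put $\mathrm{nil}=(0,\emptyset)$ and
\[ b*(n,s)=\bigl(n+1,\ \{(0,b)\}\cup\{(k+1,b'):(k,b')\in s\}\bigr). \]
The map $*\colon B\times\Lambda\to\Lambda$ is monic and misses $\mathrm{nil}$. Let $U=\Ps(\Lambda\times A)$, and define $\sigma\colon P_fU\to U$ by
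\[ \sigma(a,t)=\{(\mathrm{nil},a)\}\cup\{(b*l,a'):b\in B_a,\ (l,a')\in tb\}. \]
Both $a$ and $t$ can be read off from $\sigma(a,t)$, so $\sigma$ is monic.

Write $u'\prec u$ if $u=\sigma(a,t)$ and $u'=tb$ for some $b\in B_a$. Call $T\in\Ps U$ \emph{closed} if each $u\in T$ has the form $\sigma(a,t)$ with $t\colon B_a\to T$. Here $(a,t)$ is a function of $u$, so $\prec$ is bounded on $T$. The closed sets therefore form a small graph over the object of all closed sets. Call a closed set $T$ \emph{well-founded} if $\Acc(T)=T$, and let $W\subseteq U$ be the union of all such $T$.

If $T\subseteq T'$ are closed and $T$ is well-founded, then $T\subseteq\Acc(T')$. Indeed, $T$ contains the predecessors of its elements, so $T\cap\Acc(T')$ is progressive in $T$.

Let $a\in A$ and $t\colon B_a\to W$. Collection gives a small family $(T_k)$ of well-founded closed sets whose union contains every $tb$. The set
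\[ T'=\{\sigma(a,t)\}\cup\textstyle\bigcup_kT_k \]
is small and closed. Its accessible part contains each $T_k$, and hence also $\sigma(a,t)$. So $T'$ is well-founded and $\sigma(a,t)\in W$.

Thus $W$ is a subalgebra of $U$. Its structure map is monic, and is a cover by the definition of closedness. If $P\subseteq W$ is a subalgebra, then $P\cap T$ is progressive in every well-founded closed $T$, so $P=W$. By Theorem \ref{thm:char}, $W$ is the W-type of $f$.

(2) Let $A$ be small. We construct a small fixed point of $P_f$. Let $L$ be the W-type for $f$ with one extra label $\bot$ that has no edges. Recursion into $L^\NN$ defines truncations by
\[ u|0=\bot,\qquad \bot|n=\bot,\qquad \node_a(t)|(n+1)=\node_a(\lambda b.\,(tb)|n). \]
By \PiS, the equations
\[ L_0=\{\bot\},\qquad L_{n+1}=\{\node_a(t):a\in A,\ t\colon B_a\to L_n\} \]
define a map $\NN\to\Ps L$. By \ax{NS} and \PiS, the object
\[ M=\Bigl\{z\in\prod_nL_n\ :\ \forall n\;\, z_{n+1}|n=z_n\Bigr\} \]
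is small. Define $s\colon P_fM\to M$ by $s(a,t)_0=\bot$ and $s(a,t)_{n+1}=\node_a(\lambda b.\,(tb)_n)$. For $z\in M$, write $z_{n+1}=\node_{a_n}(t_n)$. The equations defining $M$ say that $a_{n+1}=a_n$ and $(t_{n+1}b)|n=t_nb$. So $z=s(a,t)$ for exactly one pair, namely $a=a_0$ and $tb=(t_nb)_n$. Hence $s$ is invertible.

Make $M$ a small graph by letting the predecessors of $s(a,t)$ be the values of $t$. The progressive subobjects of $M$ are exactly its subalgebras, so $\Acc(M)$ is the least subalgebra. Its structure map is monic. The image of this map is again a subalgebra, so it is all of $\Acc(M)$. By Theorem \ref{thm:char}, $\Acc(M)$ is the W-type of $f$. It is small, being a bounded subobject of $M$.
\end{proof}

\begin{lemm}\label{lem:WSPiS}
For a class of display maps, \ax{WS} implies \PiS.
\end{lemm}
\begin{proof}
Working in a slice, let $A\to1$ and $C\to A$ be display maps. Let $W$ be the W-type with labels $1+C$, in which the label in $1$ has edges $A$ and the others have none. Then $W\cong W^A+C$. The map $W\to1$ is a display map, and sum inclusions are display maps, so $W^A\to1$ is one too. Finally, $\prod_aC_a$ is the subobject of $W^A$ defined by the bounded formula $\forall a\in A\,\exists c\in C_a\;\, ta=c$.
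\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:W}]
The natural numbers object of $\E$ is one in $\Eb$, and it is small if $\Sm$ satisfies \ax{WS}. So item 1 and the ``if'' part of item 2 follow from Propositions \ref{prop:acc} and \ref{prop:trees}. The ``only if'' part is Lemma \ref{lem:WSPiS}.
\end{proof}

\subsection{Fullness and power classes}

\begin{coro}\label{cor:F}
Let $\Sm$ be a class of display maps satisfying \ax{WS}. Then $\Sb$ satisfies \ax{WS} in each of the following cases:
\begin{enumerate}
\item $\Sm$ satisfies \ax{F}, and is representable or satisfies \ax{PE}.
\item $\Sm$ is a class of small maps satisfying \ax{PE}.
\end{enumerate}
\end{coro}
\begin{proof}
It suffices to show that $\Sb$ satisfies \PiS. In the first case this holds because $\Sb$ satisfies \ax{F} and \ax{PE}.

In the second case, let $X\to I$ lie in $\Sb$ and cover it by $Z\to I'$ in $\Sm$. The kernel $R$ of the cover $Z\to I'\times_IX$ is bounded and has small equivalence classes. So there is a map $Z\to I'\times\Ps Z$ in $\E$ sending each element to its base point and its class. The kernel of this map is $R$, so its image is isomorphic to $I'\times_IX$. Thus $X\to I$ becomes a map in $\Sm$ after pulling back along a cover of $I$.

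Given $Y\to X\to I$ in $\Sb$, apply this first to $X\to I$ and then to the pullback of $Y\to I$. Over the resulting cover of $I$ both maps lie in $\Sm$. Their dependent product lies in $\Sm$ by Lemma \ref{lem:WSPiS}, and is preserved by $\y$. Now use \ax{A2}.
\end{proof}

The stability of \ax{WS} under \ax{AMC} \cite[Theorem 3.10]{BM14} is also a case of Theorem \ref{thm:W}, by Lemma \ref{lem:WSPiS} and the stability of \PiS{} under \ax{AMC} \cite[Theorem 3.9]{BM14}.

\begin{coro}
If a predicative category with small maps in the sense of \cite{BM11} satisfies \ax{F} and \ax{WS}, then so does its realisability category.
\end{coro}
\begin{proof}
By \cite{BM11}, the realisability category satisfies \ax{F}, hence \PiS. It is the exact completion of a category of assemblies with a representable class of display maps, and these inherit \ax{WS} (see \cite[Proposition 21]{BM11} and \cite[Section 4]{BM14}). Apply Theorem \ref{thm:W}.
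\end{proof}

\section{Axioms which are not stable}

In this section we work in \ZFC. The first two subsections prove the following theorem. In particular, \ax{F} cannot be weakened to \PiS{} in Corollary \ref{cor:F}(1).

\begin{theo}\label{thm:counter}
There is a category with a representable class of small maps $(\E,\Sm)$ satisfying \ax{M}, \PiS{} and \ax{WS}, such that $\Eb$ is a topos and $\Sb$ satisfies neither \PiS{} nor \ax{WS}.
\end{theo}

\subsection{A category of assemblies}

Write $e\cdot n$ for Kleene application and $\three$ for $\{0,1,2\}$. For $p\subseteq\NN$, let $Jp$ be the least set $q\subseteq\NN$ such that
\begin{itemize}
\item $\langle0,n\rangle\in q$ for all $n\in p$;
\item $\langle1,e\rangle\in q$ whenever $e\cdot k$ is defined and lies in $q$ for at least two $k\in\three$.
\end{itemize}
This is the local operator on the effective topos generated by the two-element subsets of $\three$, in the form due to Pitts \cite[Section 2]{LvO13}. So the implications
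\[ p\to Jp,\qquad (p\to q)\to(Jp\to Jq),\qquad JJp\to Jp,\qquad Jp\wedge Jq\to J(p\wedge q) \]
have realisers independent of $p$ and $q$. Note that $J\emptyset=\emptyset$. The next lemma is an intersection argument of the kind used in \cite{LvO13}.

\begin{lemm}\label{lem:meet}
If $Jp$ meets $Jq$, then $p$ meets $q$.
\end{lemm}
\begin{proof}
Let $z\in Jp\cap Jq$, and use induction on the stage at which $z$ enters $Jp$. If $z=\langle0,n\rangle$, then $n\in p\cap q$. Suppose $z=\langle1,e\rangle$. Any two two-element subsets of $\three$ meet, so for some $k$ the number $e\cdot k$ lies in $Jq$ and enters $Jp$ at an earlier stage.
\end{proof}

Let $\F$ be the topos of $J$-sheaves. We use its standard description \cite{Hyland82,vO08}. Its $\neg\neg$-sheaves are the objects $\nabla X$, for sets $X$, and every object is a subquotient of one of these. The subobjects of $\nabla X$ are represented by functions $\phi\colon X\to\mathcal P(\NN)$, where $\phi\le\psi$ iff there is an $e$ with $e\cdot n\in J\psi(x)$ for all $x$ and all $n\in\phi(x)$.

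Let $\E\subseteq\F$ be the full subcategory of $\neg\neg$-separated objects. These are the \emph{assemblies} $(X,\alpha)$, in which each $x\in X$ has a nonempty set $\alpha(x)\subseteq\NN$ of realisers. A morphism $(Y,\beta)\to(X,\alpha)$ is a function $f$ with $\beta\le\alpha f$. It is a cover iff $\alpha\le\beta_f$, where
\[ \beta_f(x)=\textstyle\bigcup\{\beta(y):fy=x\}. \]
Covers are surjective, the points $1\to(X,\alpha)$ are the elements of $X$, and pullbacks are formed by pairing realisers.

Separated objects are closed under finite limits, finite sums, subobjects and dependent products. They are also closed under W-types, which exist in $\F$ and its slices \cite{MP00}. For if $\neg\neg(\node_a(t)=\node_{a'}(t'))$, then $a=a'$ because the labels are separated, and $t=t'$ by induction. So $\E$ is a locally cartesian closed positive Heyting category with W-types.

\begin{defi}
Two elements of an assembly are \emph{linked} if they have a common realiser. Let $\Sm$ be the class of morphisms in $\E$ none of whose fibres contains two distinct linked elements.
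\end{defi}

Thus the small objects are the modest assemblies. Lemma \ref{lem:meet} has three immediate consequences. Two elements are linked iff they are the values of a morphism from $\nabla2$. Morphisms send linked pairs to linked pairs. Finally, every linked pair lifts along a cover to a linked pair: if $e$ witnesses $\alpha\le\beta_f$ and $n\in\alpha(x)\cap\alpha(x')$, then $e\cdot n\in J\beta_f(x)\cap J\beta_f(x')$.

\begin{prop}\label{prop:modest}
$\Sm$ is a representable class of small maps satisfying \ax{M}, \PiS{} and \ax{WS}.
\end{prop}
\begin{proof}
Monos are injective, which gives \ax{M}, \ax{A8} and \ax{A9}. Axioms \ax{A3} and \ax{A4} are clear. Two elements of a pullback are linked iff both their components are. This gives \ax{A1}, and also \ax{A2} because covers are surjective. Axiom \ax{A5} holds because morphisms preserve linked pairs, and \ax{A6} because these lift along covers.

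\ax{A7}: Let $p\colon(Y,\beta)\to(X,\alpha)$ be a cover and let $f\colon X\to A$ lie in $\Sm$. Put
\[ Z=\{(x,n,m):n\in\alpha(x),\ m\in\beta_p(x)\}, \]
where $(x,n,m)$ has the single realiser $\langle n,m\rangle$. Choosing for each $(x,m)$ an element $y$ over $x$ with $m\in\beta(y)$ defines a morphism $Z\to Y$. The composite $Z\to X$ is a cover, since $\alpha\le\beta_p$. Two linked elements of $Z$ in one fibre over $A$ have the same $n$ and $m$. They then have the same $x$, because $f\in\Sm$. So $Z\to A$ lies in $\Sm$ and covers $f$ as required.

Representability: Let $\pi$ be the projection to $\nabla\mathcal P(\NN)$ from the assembly $\{(p,n):n\in p\subseteq\NN\}$, where $(p,n)$ has the single realiser $n$. Then $\pi\in\Sm$. Given $f\colon(Y,\beta)\to(X,\alpha)$ in $\Sm$, pull $\pi$ back along $\beta_f\colon X\to\nabla\mathcal P(\NN)$. The result consists of the pairs $(x,n)$ with $n\in\beta_f(x)$. Send such a pair to the unique $y$ over $x$ realised by $n$. This is a morphism to $Y$ over $X$, and it is a cover because $\beta\le\alpha f$.

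\PiS: Let $C\to Y$ and $f\colon Y\to X$ lie in $\Sm$. Two linked elements of $\Pi_fC$ over $x$ give a morphism $\nabla2\times Y_x\to C$ over $Y$. For each element $y$ of $Y_x$, this restricts to a morphism $\nabla2\to C_y$, which must be constant. So the two sections agree at every $y$ and are equal.

\ax{WS}: W-types are stable under pullback and membership of $\Sm$ is tested on fibres. So it suffices to show that the W-type $W$ of $B\to A$ is modest when $A$ is. Let $P\subseteq W$ consist of the elements linked only to themselves, with the realisers of $W$. Let $t\colon B_a\to P$ be a morphism, and suppose $\node_a(t)$ is linked to $\node_{a'}(t')$. The root map preserves linked pairs, so $a=a'$. Hence $t$ and $t'$ are linked in $W^{B_a}$. So $tb$ is linked to $t'b$ for each element $b$, and $t=t'$. Thus $P$ is a subalgebra, and $P=W$.
\end{proof}

The inclusion $\E\subseteq\F$ is full, faithful, regular and closed under subobjects, and every object of $\F$ is covered by an assembly. These properties characterise the ex/reg completion \cite{Carboni95}. All diagonals lie in $\Sb$ by \ax{M}, so $\Eb\simeq\F$.

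\subsection{Function types}

\begin{lemm}\label{lem:countable}
An $\Sb$-small object $X$ of $\F$ has only countably many points $1\to X$.
\end{lemm}
\begin{proof}
The map $X\to1$ is covered by some $M\to I$ in $\Sm$. The assembly $I$ covers $1$, so it has a point $i$. The fibre $M_i$ is modest, hence countable, and it covers $X$. The pullback of $M_i\to X$ along a point of $X$ is a subobject of $M_i$ covering $1$. This is a nonempty assembly, so the point lifts to $M_i$.
\end{proof}

We now construct a small object that receives uncountably many maps from a small object. Fix a function $c\colon\NN\to\three$ with the following property:
\begin{equation}\label{eq:c}
\text{there are no $e$ and $n_0$ such that $e\cdot n\in J\{c(n)\}$ for all $n\ge n_0$.}
\end{equation}
Such a function exists, since by Lemma \ref{lem:meet} each pair $(e,n_0)$ excludes only finitely many.

Let $N$ be the assembly $\NN$ with $n$ realised by $n$. Let $Y$ be the assembly $\NN\times\three$ with $(n,k)$ realised by $\langle n,k\rangle$. Both are modest. Put
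\[ \rho(n,k,k')=\begin{cases}\{c(n),3\}&\text{if $k=k'$ or $c(n)\in\{k,k'\}$,}\\ \{c(n)\}&\text{otherwise.}\end{cases} \]
Let $R$ be the subobject of $Y\times_NY$ in which $(n,k,k')$ is realised by the codes $\langle n,k,k',r\rangle$ with $r\in\rho(n,k,k')$. So over $n$, the element $c(n)$ is related to everything by the trivial realiser $3$, but relating the other two elements requires knowing $c(n)$.

The relation $R$ is clearly reflexive and symmetric. For transitivity, suppose $r\in\rho(n,k,k')$ and $r'\in\rho(n,k',k'')$. We compute an element of $\rho(n,k,k'')$ as follows.
\begin{itemize}
\item If $r$ or $r'$ differs from $3$, it equals $c(n)$, and we return it.
\item If $r=r'=3$ and two of $k,k',k''$ coincide, we return $3$.
\item Otherwise $c(n)\in\{k,k'\}\cap\{k',k''\}=\{k'\}$, and we return $k'$.
\end{itemize}
Let $Q=Y/R$ in $\F$. It is small by \ax{A6}.

\begin{prop}\label{prop:many}
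There are uncountably many morphisms $N\to Q$.
\end{prop}
\begin{proof}
For $K\subseteq\NN\times\three$, let $Y_K\subseteq Y$ be the set $K$ with the realisers of $Y$. For $F\colon N\to Q$, let $D_F\subseteq Y$ be the equaliser of the quotient map and the composite $Y\to N\to Q$ with $F$. Represent $D_F$ by $\delta_F\colon\NN\times\three\to\mathcal P(\NN)$. Say that $(F,e)$ \emph{succeeds at} $(n,k)$ if $e\cdot\langle n,k\rangle$ is defined and lies in $J\delta_F(n,k)$, and that it \emph{fails} there otherwise. Then $Y_K\le D_F$ iff some $(F,e)$ succeeds at every element of $K$.

\emph{Step 1: each $(F,e)$ fails at some $(n,k)$ for infinitely many $n$.} If not, then $Y_K\le D_F$ for a set $K=\{n:n\ge n_0\}\times\three$. It follows that $Y_K\times_NY_K\le R$. So there is an $e'$ with
\[ e'\cdot\langle n,k,k'\rangle\in J\rho(n,k,k')\qquad\text{for all $n\ge n_0$ and $k,k'\in\three$.} \]
From $n$ we can therefore compute an element of
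\[ J\bigl(\rho(n,0,1)\wedge\rho(n,0,2)\wedge\rho(n,1,2)\bigr). \]
Each of the three sets is contained in $\{c(n),3\}$, and one of them equals $\{c(n)\}$. Taking the minimum of a triple under $J$ gives an element of $J\{c(n)\}$. This contradicts (\ref{eq:c}).

\emph{Step 2: a supply of morphisms.} Let $h\colon\NN\to\three$ satisfy $h(n)\ne c(n)$ for all $n$, and put $K(h)=\{(n,k):k\ne h(n)\}$. The projection $Y_{K(h)}\to N$ is a cover. Indeed, from $n$ we compute an index $d$ with $d\cdot k=\langle0,\langle n,k\rangle\rangle$, and then
\[ \langle1,d\rangle\in J\{\langle n,k\rangle:k\ne h(n)\}. \]
If $k,k'\ne h(n)$, then $k=k'$ or $c(n)\in\{k,k'\}$, so $3\in\rho(n,k,k')$. Thus the kernel pair of this cover is contained in $R$. The map $Y_{K(h)}\to Q$ therefore factors through a morphism $F_h\colon N\to Q$, and $Y_{K(h)}\le D_{F_h}$.

\emph{Step 3: diagonalisation.} Suppose there are only countably many $F$, and list all pairs $(F_m,e_m)$. By Step 1 we can choose distinct numbers $n_m$ and elements $k_m$ such that $(F_m,e_m)$ fails at $(n_m,k_m)$. As $\three$ has three elements, there is an $h$ with $h(n)\ne c(n)$ for all $n$ and $h(n_m)\ne k_m$ for all $m$. By Step 2, some pair $(F_h,e)$ succeeds throughout $K(h)$. But this pair is some $(F_m,e_m)$, and $(n_m,k_m)\in K(h)$. This is a contradiction.
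\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:counter}]
The objects $N$ and $Q$ are small. By Lemma \ref{lem:countable} and Proposition \ref{prop:many}, $Q^N$ is not. So $\Sb$ does not satisfy \PiS, and by Lemma \ref{lem:WSPiS} it does not satisfy \ax{WS}.
\end{proof}

\subsection{Covered maps and representability}

The same example confirms the doubts expressed in \cite[Sections 6.4 and 6.5]{BM08} about passing from display maps to the maps they cover.

\begin{coro}
There is a topos with a representable class of display maps $\mathcal D$ satisfying \PiS{} and \ax{WS}, such that $\mathcal D\cov$ satisfies neither.
\end{coro}
\begin{proof}
Let $\mathcal D$ consist of the maps in $\F$ all of whose pullbacks to assemblies lie in $\Sm$. Then $\Sm\subseteq\mathcal D\subseteq\Sb$. So $\mathcal D\cov=\Sb$, and $\pi$ represents $\mathcal D$. The class contains all monos, which gives \ax{A8}, \ax{A9} and the monic case of \ax{A6}. It inherits \ax{A1} and \ax{A3}--\ax{A5} from $\Sm$. For \ax{A7}, use Collection for $\Sb$ and cover the resulting map by one in $\Sm$. Dependent products and W-types commute with pullback, so \PiS{} and \ax{WS} follow from Proposition \ref{prop:modest}.
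\end{proof}

It also shows that the hypothesis on $\Sb$ in Theorem \ref{thm:W}(1) cannot be omitted, and neither can \ax{AMC} in the theorem on ex/reg completions in \cite[Section 6]{Berg12}.

\begin{coro}\label{cor:lccc}
There is a locally cartesian closed positive Heyting category with W-types whose ex/reg completion is not cartesian closed.
\end{coro}
\begin{proof}
Take the modest assemblies, which have this structure by Proposition \ref{prop:modest}. They are closed under subobjects in $\F$, so their ex/reg completion is the full subcategory of $\F$ on their quotients. It contains $N$ and $Q$, and its objects have countably many points. By Proposition \ref{prop:many}, none of them is an exponential $Q^N$.
\end{proof}

\subsection{Infinity}

\begin{prop}\label{prop:nno}
There is a positive Heyting category with a natural numbers object, stable under slicing, whose ex/reg completion has no natural numbers object.
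\end{prop}
\begin{proof}
Consider a structure with two unrelated sorts. The first is $(\NN,+,\times)$. The second is $X=\NN\times\NN$, on which we write $\ell(x)$ for the first coordinate, equipped with the two relations $\ell(x)=0$ and $\ell(x')=\ell(x)+1$. Let $\mathcal C$ be the category of finite disjoint unions of subsets of $\NN^m\times X^k$ definable without parameters, with definable functions. It is a positive Heyting category. We need two facts.
\begin{enumerate}
\item Every definable subset of $\NN^m\times X^k$ is a finite union of products of a definable subset of $\NN^m$ and one of $X^k$. This follows by induction on formulas.
\item If $f$ is definable, each $X$-coordinate of $f(d)$ is a coordinate of $d$. Otherwise a transposition within a fibre of $\ell$ would be an automorphism fixing $d$ and moving $f(d)$.
\end{enumerate}

Let $f\colon D\to D$ be definable. Write points of $D$ as $(j,\vec n,\vec x)$, where $j$ names the summand. By the second fact, the orbit of such a point consists of points $(j',\vec n',\vec x\circ\theta)$, where $\theta$ ranges over finitely many maps of coordinates. By the first fact, there is a finite definable partition of the tuples $\vec x$ such that on each cell the relation
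\[ f(j',\vec n',\vec x\circ\theta)=(j'',\vec n'',\vec x\circ\theta') \]
is independent of $\vec x$ and arithmetical. Arithmetical relations can be iterated arithmetically, so $(t,d)\mapsto f^t(d)$ is definable. Hence $\NN$ is a natural numbers object in every slice of $\mathcal C$.

Suppose the completion had a natural numbers object $N'$. The canonical map $N'\to\NN$ is a cover because $\NN$ has no proper subalgebras, and it is monic by induction on $N'$. So $N'\cong\NN$. The quotient of $X$ by the definable relation $\ell(x)=\ell(x')$ has a zero and a successor, so it would receive an algebra map from $\NN$. The graph of this map would make $\{(t,x):\ell(x)=t\}$ definable, contradicting the first fact.
\end{proof}

\begin{coro}\label{cor:table}
Among the eleven axioms of Section 2.2, those inherited by the exact completion of every category with small maps are precisely representability, \ax{M}, \ax{PE}, \ax{PS} and \ax{F}.
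\end{coro}
\begin{proof}
These five are inherited by Theorem \ref{thm:known}. Theorem \ref{thm:counter} deals with \PiS{} and \ax{WS}. If all maps in a category are declared small, its exact completion is the ex/reg completion with all maps small. So Corollary \ref{cor:lccc} deals with \PiE{} and \ax{WE}, and Proposition \ref{prop:nno} with \ax{NE} and \ax{NS}.
\end{proof}

\part*{Set theory}

The completeness theorems of \cite{BM08} pass through the exact completion of a category of definable classes. We show that this step adds new objects.

\section{Exactness of categories of classes}

Let $\T$ be a set theory extending \RST{} (see Appendix A). Its \emph{category of classes} $\E[\T]$ has as objects the classes definable without parameters, and as morphisms the provably functional definable relations. A morphism is small if its fibres are provably sets \cite[Remark 8.1]{BM08}. The Double complement axiom of Powell \cite{Powell75} is
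\begin{description}
\item[DCom:] $\forall a\,\exists b\,\forall z\,(\neg\neg\,z\in a\to z\in b)$.
\end{description}

\begin{theo}\label{thm:classes}\leavevmode
\begin{enumerate}
\item If $\T$ extends $\IZF+\DCom$, then $\E[\T]$ is exact iff $\T$ proves excluded middle.
\item Assume \ZF{} is consistent. Then $\E[\T]$ is not exact for any $\T$ between \RST{} and $\IZF+\DCom$. In particular, $\E[\IZF]$ and $\E[\CZF]$ are not exact.
\end{enumerate}
\end{theo}

A single equivalence relation accounts for both items. On the class of pairs $(p,x)$ with $p\subseteq1$, put
\[ (p,x)\sim(p',x')\iff p=p'\wedge(0\in p\vee x=x'). \]
This is provably an equivalence relation in \RST, and it is bounded by Bounded separation. The proof of the next lemma is Cantor's diagonal argument with $0\in p$ in the place of falsity, as in Friedman's translation \cite{Friedman78}.

\begin{lemm}\label{lem:cantor}
If $\sim$ has a quotient in $\E[\T]$, then $\T$ together with Power set and \DCom{} proves
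\begin{equation}\label{eq:dne}
\forall p\subseteq1\,(\neg\neg\,0\in p\to0\in p).
\end{equation}
\end{lemm}
\begin{proof}
The quotient map is a class function $q$ such that, provably, $q(p,x)=q(p,x')$ iff $0\in p$ or $x=x'$. Assume $\neg\neg\,0\in p$. Then $\neg\neg\,q(p,x)\in\{q(p,\emptyset)\}$ for all $x$. By \DCom{} there is a set $b$ containing every $q(p,x)$. By Power set and Strong collection, the restriction of $q(p,-)$ to subsets of $b$ is a set. So Bounded separation gives the set
\[ r=\{z\in b:\exists x\subseteq b\,\bigl(z=q(p,x)\wedge(z\in x\to0\in p)\bigr)\}. \]
Put $z=q(p,r)$. Suppose $z\in r$, with witness $x$. Then $q(p,x)=q(p,r)$, so $0\in p$ or $x=r$. In the second case $z\in x$, so again $0\in p$. We have shown that $z\in r$ implies $0\in p$. But then $x=r$ witnesses $z\in r$, and hence $0\in p$.
\end{proof}

The following lemma is a special case of a result of Jeon and Hanson on linear Kripke frames \cite{JH26}. We include a proof.

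\begin{lemm}\label{lem:model}
If \ZF{} is consistent, then $\IZF+\DCom$ does not prove \textup{(\ref{eq:dne})}.
\end{lemm}
\begin{proof}
Work in \ZF, and let $H$ be the Heyting algebra $0<u<1$. The Heyting-valued universe $V^H$ satisfies \IZF{} \cite{Grayson79}. A name $p$ for a subset of $1$ with $\tv{0\in p}=u$ shows that (\ref{eq:dne}) is not valid in it.

For a name $z$, put $z^*=\{y^*:y\in\operatorname{dom}z,\ z(y)\ne0\}$. The map $H\to2$ identifying $u$ with $1$ preserves implication and all meets and joins. So $\tv{y\in z}\ne0$ iff $y^*\in z^*$. Let $V^H_\alpha$ be the set of names whose domain is contained in some $V^H_\beta$ with $\beta<\alpha$.

We claim that if $z^*\in V_\alpha$, then $\tv{z=z'}=1$ for some $z'\in V^H_\alpha$. Take $\beta<\alpha$ with $z^*\subseteq V_\beta$. By induction, each $y$ with $z(y)\ne0$ is equal with value $1$ to a name in $V^H_\beta$. So we can let $z'$ have domain $V^H_\beta$, with $z'(y)=\tv{y\in z}$.

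Given a name $a$, take $\alpha$ with $a^*\subseteq V_\alpha$. Let $b$ have domain $V^H_\alpha$ and constant value $1$. If $\tv{\neg\neg\,z\in a}\ne0$, then $z^*\in a^*$, so $\tv{z\in b}=1$ by the claim. Hence \DCom{} is valid.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:classes}]
Item 2 is immediate from the two lemmas. For item 1, suppose $\E[\T]$ is exact. Applying (\ref{eq:dne}) to $\{y\in1:\phi\vee\neg\phi\}$, a set by Full separation, gives $\phi\vee\neg\phi$. Conversely, if $\T$ proves excluded middle, it extends \ZF. Scott's trick then provides quotients: send each element to the set of equivalent elements of least rank.
\end{proof}

\begin{rema}
The axiom \DCom{} is independent of \IZF{} \cite{JH26}. We do not know whether it can be omitted from item 1.
\end{rema}

\appendix

\section{Set-theoretic axioms}

All theories are based on intuitionistic logic and are formulated as in \cite[Appendix A]{BM08}. The theory \RST{} consists of Extensionality, Empty set, Pairing, Union, Set induction, Bounded separation and Strong collection. Adding Infinity and Subset collection gives \CZF. Adding Infinity, Full separation and Power set gives \IZF, which contains \CZF.

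\end{document}
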